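\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dd}{\mathrm{d}}

\title{Recovering Paths from Signature Tensors of Logarithmic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general polynomial path of degree $m$ in $d$-space can be determined by its signature tensor of order $k$ only if $dm$ is at most the dimension of the free Lie algebra of step $k$. We prove that this condition becomes sufficient when the order is raised by two. In the plane we obtain the exact threshold, which settles the dimension and identifiability conjectures of Am\'endola, Friz and Sturmfels for planar polynomial paths. We also give polynomial-time algorithms that recover general polynomial paths and general piecewise linear paths exactly from signatures of order about $2\log_d m$.
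\end{abstract}

\maketitle

\section{Introduction}

Let $X:[0,1]\to\RR^d$ be a piecewise smooth path with $X(0)=0$. Each word $I=i_1\cdots i_k$ in the letters $1,\ldots,d$ gives an iterated integral
\[
\sigma_I(X)\,=\,\int_{0<t_1<\cdots<t_k<1}\dd X_{i_1}(t_1)\cdots \dd X_{i_k}(t_k).
\]
The $d^k$ integrals of length $k$ form the \emph{signature tensor} $\sigma^{(k)}(X)$. We write $\sigma^{\le k}(X)$ for the list of these tensors up to order $k$.

The infinite list determines $X$ up to tree-like equivalence, by theorems of Chen \cite{Chen58} and of Hambly and Lyons \cite{HL}. In practice it must be truncated, and its size grows exponentially with $k$. One therefore wants to know the least order that suffices, and how to compute the path from it \cite{LS}. The inversion methods in \cite{CL,LX1,LX2} rely on tensors of high order. For instance, Lyons and Xu \cite{LX2} use order about $m^3\log m$ to build an approximation with $m$ segments.

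Am\'endola, Friz and Sturmfels \cite{AFS} posed the problem algebraically for two families with $dm$ parameters: polynomial paths of degree $m$, and piecewise linear paths with $m$ segments. The $k$th signatures of these families sweep out projective varieties $\mathcal P_{d,k,m}$ and $\mathcal L_{d,k,m}$. Both lie in a universal variety $\mathcal U_{d,k}$ of dimension $\lambda_{d,k}-1$, where $\lambda_{d,k}$ is the number of Lyndon words of length at most $k$. Such a variety is \emph{rationally identifiable} if its parametrization by $\PP^{dm-1}$ is birational. For $k\ge3$ and for both families, Conjectures 6.10 and 6.12 of \cite{AFS} predict:
\begin{itemize}
\item the dimension is $\min\{dm,\lambda_{d,k}\}-1$;
\item the variety is rationally identifiable whenever $dm<\lambda_{d,k}$.
\end{itemize}
Since $\lambda_{d,k}$ grows like $d^k/k$, order about $\log_d m$ should be enough.

The conjectures were checked by computer in \cite{AFS} for $m\le15$ and $m\le5$, respectively. Pfeffer, Seigal and Sturmfels \cite{PSS} studied order three in the range $m\le d$. They proved part of the first conjecture for piecewise linear paths, and they reached $m\le\min\{d,30\}$ for polynomial paths. Schmitz \cite{Sch} gave an efficient exact algorithm for recovery from the third signature, again in the range $m\le d$. Computations for splines appear in \cite{ALS}. We know of no earlier identifiability result for polynomial paths of unbounded degree.

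We proceed as follows. Section \ref{sec:jets} reduces both conjectures, for polynomial paths, to linear algebra at a single point of a single curve. Proposition \ref{prop:crit} shows that identifiability is detected by one tangent space. Proposition \ref{prop:jets} then replaces the polynomial path by an arbitrary analytic germ.

In Section \ref{sec:threshold} we apply this to a curve whose coordinates are sums of logarithms. The outcome is Theorem \ref{thm:main}: if $dm\le\lambda_{d,k}$ then $\mathcal P_{d,k+2,m}$ is rationally identifiable. For any given $d$ and $m$, both conjectures hold for polynomial paths at all but at most four orders $k$. For $d=2$ they hold at every order.

Section \ref{sec:algo} is about computation. Theorem \ref{thm:algo} recovers general paths in both families by linear algebra on Hankel matrices, in time polynomial in $d$ and $m$. The order it uses is asymptotically twice the least possible.

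Taken together, these results locate the least order that identifies a general polynomial path to within two, and they show that exact signature inversion takes polynomial time in every dimension $d\ge2$. For $d\ge3$ the conjectures in their exact form are not settled here.

\section{From Tangent Spaces to Jets}\label{sec:jets}

Throughout, $d,m\ge2$ and paths take values in $V=\CC^d$. A property holds for a \emph{general} path in one of the two families if it holds on a non-empty Zariski open set of parameters.

\subsection{Lifts and Function Spaces}

Let $T^k=\bigoplus_{i\le k}V^{\otimes i}$ be the truncated tensor algebra. It contains the free Lie algebra $\g$ of step $k$. We have $\dim\g=\lambda_{d,k}$ and $\g=V\oplus\g'$, where $\g'=[\g,\g]$. The \emph{lift} of a path $X$ is the curve
\[
S(t)=\sigma^{\le k}(X|_{[0,t]})\in T^k,\qquad \dot S=S\dot X,\qquad S(0)=1 .
\]
We write $\Ad_S v=SvS^{-1}$, so that $\frac{\dd}{\dd t}\Ad_S v=\Ad_S[\dot X,v]$ for $v\in V$.

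Let $F_b(X)$ be the span of the functions $t\mapsto\sigma_I(X|_{[0,t]})$ with $|I|\le b$. The shuffle relations and the definition give
\begin{equation}\label{eq:F}
F_b\cdot F_c\subseteq F_{b+c}\qquad\text{and}\qquad F_{b+1}=\CC+\sum_{i=1}^d\int F_b\,\dd X_i .
\end{equation}
We often \emph{move the base point} of an analytic path, replacing $X(t)$ by $X(t_0+t)-X(t_0)$. The new lift is $S(t_0)^{-1}S(t_0+t)$. Hence the new space $F_b$ consists of the translates of the old functions. We also use the classical Wronskian criterion:
\begin{itemize}
\item[(W)] An $N$-dimensional space of analytic functions of one variable maps bijectively onto the space of jets of order $N-1$ at a general point.
\end{itemize}

Let $\Phi(X)=\sigma^{\le k}(X)$ be the signature map on one of our two families. If it is dominant onto the group $\exp(\g)$, then the signature variety is $\mathcal U_{d,k}$. If it is generically injective, then the signature variety is rationally identifiable, at order $k$ and at all higher orders. Indeed, rescale $X$ so that $\sigma_1=1$. Then $\sigma_{1\cdots1}=1/k!$ fixes the scale of $\sigma^{(k)}$, and the shuffle relations for $\sigma_I\sigma_1$ return all tensors of lower order, as in \cite[Theorem 6.1]{AFS}.

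\subsection{A Criterion for Identifiability}

For the rest of this section, $\Phi$ is defined on polynomial paths of degree at most $m$. Write $X_i(t)-X_i(1)=(t-1)Q_i(t)$. The $Q_i$ are arbitrary polynomials of degree at most $m-1$, so a general path satisfies
\begin{equation}\label{eq:gcd}
\gcd\bigl(X_1(t)-X_1(1),\ldots,X_d(t)-X_d(1)\bigr)=t-1 .
\end{equation}
We attach to $X$ two subspaces of $\g'$:
\begin{align*}
R_1(X)&=\Bigl\{\int_0^1(1-t)\Ad_{S}[\dot X,\psi]\,\dd t\;:\;\psi\in V[t]_{\le m-1}\Bigr\},\\
R_2(X)&=\Bigl\{\int_0^1t(1-t)\Ad_{S}[\dot X,\psi]\,\dd t\;:\;\psi\in V[t]_{\le m-2}\Bigr\}.
\end{align*}
Their dimensions are lower semicontinuous in $X$. Since $\psi=\dot X$ contributes zero, we have $\dim R_1(X)\le dm-1$.

\begin{proposition}\label{prop:crit}
If $\dim R_1(X)=dm-1$ for some $X$, then $\Phi$ is generically injective. If $R_2(X)=\g'$ for some $X$, then $\Phi$ is dominant.
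\end{proposition}

\begin{proof}
The differential of $\Phi$ sends a variation $\phi$ to $\bigl(\int_0^1\Ad_S\dot\phi\,\dd t\bigr)\Phi(X)$. Let $\Theta_X\subseteq\g$ be the space of these integrals. They depend only on $\dot\phi$, so we may normalize $\phi(1)=0$. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^1\Ad_S\dot\phi\,\dd t\,=\,-\phi(0)-\int_0^1\Ad_S[\dot X,\phi]\,\dd t .
\end{equation}
Thus $\Theta_X$ contains $R_2(X)$ and projects onto $V$. This proves the second assertion.

Formula \eqref{eq:parts} also shows that $\Theta_X+V=V\oplus R_1(X)$. Taking $\phi=(1-t)\dot X$, we see that $\dot X(0)\in\Theta_X$. Under the first hypothesis, a general path therefore satisfies
\begin{equation}\label{eq:line}
\dim\Theta_X=dm\qquad\text{and}\qquad\Theta_X\cap V=\CC\,\dot X(0)\ne0 .
\end{equation}
In particular, $\Phi$ is generically finite onto the closure $Y$ of its image. A general point $g\in Y$ is smooth, and every point in its fiber satisfies \eqref{eq:gcd} and \eqref{eq:line}. On a neighborhood of $g$ in $Y$, the intersections $T_hY\cap Vh$ form a holomorphic line field.

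Let $X$ lie in the fiber over $g$. The path $t\mapsto X(s+(1-s)t)-X(s)$ is polynomial of degree at most $m$, and its signature is $S(s)^{-1}g$. So $s\mapsto S(s)^{-1}g$ is a curve in $Y$. Its velocity is $-\dot X(s)S(s)^{-1}g$. It is therefore the integral curve of the line field through $g$.

Now let $X'$ be another point in the fiber. Integral curves are unique, so comparing components of degree one gives $X'=X\circ\tau$ near $0$, for a local biholomorphism $\tau$ with $\tau(0)=0$. Hence $X$ and $X'$ parametrize the same affine curve. By \eqref{eq:gcd}, each of them has a fiber that is a single reduced point, so each is the normalization of that curve. It follows that $\tau$ is an automorphism of the affine line, say $\tau(t)=ct$. Finally $X(c)=X'(1)=X(1)$, and \eqref{eq:gcd} forces $c=1$.
\end{proof}

\subsection{Short Polynomial Paths}

A \emph{graph} is an analytic germ $\sum_{n\ge1}y_nx^n$ in $V$ whose first coordinate is $x$. With $S(x)$ its lift, we define vectors $\eta_{a,i}\in\g$ by
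\[
\eta_a(x)\,=\,\Ad_{S(x)}e_a\,=\,\sum_{i\ge0}\eta_{a,i}\,x^i,\qquad a=2,\ldots,d .
\]
Here $\eta_{a,i}$ is $[y_i,e_a]$ plus a polynomial in $y_1,\ldots,y_{i-1}$, for $i\ge1$. Let $\Lambda\subset\g'$ be the span of the brackets $[e_a,e_c]$ with $a,c\ge2$. For $i\ge2$, the class of $\eta_{a,i}$ modulo $\Lambda$ depends only on $y_1,\ldots,y_{i-1}$. We set
\begin{equation}\label{eq:j}
j=\Bigl\lceil\frac{dm-1}{d-1}\Bigr\rceil\qquad\text{and}\qquad j'=\Bigl\lfloor\frac{d(m-1)}{d-1}\Bigr\rfloor .
\end{equation}

\begin{proposition}\label{prop:jets}
\begin{itemize}
\item[(a)] If, for some graph, the vectors $\eta_{a,i}$ with $2\le a\le d$ and $1\le i\le j$ are linearly independent modulo $\Lambda$, then $\mathcal P_{d,k,m}$ is rationally identifiable.
\item[(b)] If, for some graph, the vectors $\eta_{a,i}$ with $2\le a\le d$ and $1\le i\le j'$ span $\g'$, then $\mathcal P_{d,k,m}=\mathcal U_{d,k}$.
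\end{itemize}
\end{proposition}

The graph in this statement need not be polynomial. The proof uses the syzygies of the velocity, known in geometric modeling as a $\mu$-basis \cite{CSC}.

\begin{proof}
Let $X$ be a general polynomial path and put $u=\dot X$. This defines an exact sequence of vector bundles on $\PP^1$,
\[
0\to\mathcal O(1-m)\xrightarrow{\,u\,}\mathcal O^d\xrightarrow{\,\mu\,}\bigoplus_{c=2}^d\mathcal O(n_c)\to0,\qquad \sum_c n_c=m-1 .
\]
The rows $\mu_c(t)$ form a basis of the annihilator of $u(t)$ for every $t\in\CC$. The $n_c$ differ by at most one. Indeed, this condition is open. It holds for $u=(t^{p_1},\ldots,t^{p_d})$ when $0=p_1\le\cdots\le p_d=m-1$ have nearly equal gaps, because the rows are then $t^{p_c-p_{c-1}}e_{c-1}^*-e_c^*$. Thus $j=m+\max n_c$ and $j'=m-1+\min n_c$. For $r\ge m-2$ we have $H^1(\mathcal O(r+1-m))=0$, so the map
\begin{equation}\label{eq:onto}
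V[t]_{\le r}\to\bigoplus_c\CC[t]_{\le r+n_c},\qquad\psi\mapsto(\mu_c\psi)_c,
\end{equation}
is surjective.

We first show that $X$, reparametrized by $x=X_1(t)$, is a graph whose jet of order $m+\min n_c$ is general. A variation $\phi=t\psi$, with $\deg\psi\le m-1$, changes this graph to first order by $(\phi_a-\phi_1u_a/u_1)_{a\ge2}$. This vector differs from $(\mu_c\phi)_c$ by a matrix that is invertible over $\CC[[t]]$. By \eqref{eq:onto}, the map from paths to jets of order $m+\min n_c$ has surjective differential, so it is dominant. The hypotheses in (a) and (b) are open conditions on jets of orders $j-1$ and $j'$, and both orders are at most $m+\min n_c$. We may therefore assume that the relevant hypothesis holds for $X$ itself.

Define $\beta_c(t)=\sum_i\beta_{c,i}t^i$, with values in $\g'$, by
\[
\Ad_{S(t)}[u(t),v]=\sum_c(\mu_c(t)v)\,\beta_c(t)\qquad\text{for all }v\in V.
\]
The tuples $(\beta_c)$ and $(\dd\eta_a/\dd x)$ differ by a matrix that is invertible over $\CC[[t]]$. Hence, for every $n$,
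\begin{equation}\label{eq:frames}
\spn\{\beta_{c,i}:0\le i<n\}\,=\,\spn\{\eta_{a,i}:1\le i\le n\}.
\end{equation}

Now shrink the path to $X_\varepsilon(t)=X(\varepsilon t)$. Let $(\nu,r)$ be $(1-t,\,m-1)$ for $R_1$, and $(t(1-t),\,m-2)$ for $R_2$. By \eqref{eq:onto}, the corresponding space for $X_\varepsilon$ contains every integral $\int_0^1\nu(t)f(t)\beta_c(\varepsilon t)\,\dd t$ with $\deg f\le r+n_c$. Fix $i\le r+n_c$. Since $\nu>0$ on $(0,1)$, we can choose $f$ such that $\int_0^1\nu f\,t^l\,\dd t=\delta_{il}$ for all $l\le r+n_c$. The integral then equals $\varepsilon^i(\beta_{c,i}+O(\varepsilon))$. For small $\varepsilon\ne0$, the dimension of our space is thus at least the rank of the family
\[
\{\beta_{c,i}\,:\,2\le c\le d,\ 0\le i\le r+n_c\}.
\]
In case (a) this family has $dm-1$ members, all with $i<j$. They are independent by \eqref{eq:frames}. In case (b) it contains all $\beta_{c,i}$ with $i<j'$, and these span $\g'$. Proposition \ref{prop:crit} now gives both claims.
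\end{proof}

\section{The Threshold for Polynomial Paths}\label{sec:threshold}

Here is our main result on signature varieties.

\begin{theorem}\label{thm:main}
Let $d,m\ge2$ and $k\ge3$.
\begin{itemize}
\item[(a)] If $dm\le\lambda_{d,k}$, then $\mathcal P_{d,\ell,m}$ is rationally identifiable for all $\ell\ge k+2$.
\item[(b)] If $dm\ge\lambda_{d,k+2}$, then $\mathcal P_{d,k,m}=\mathcal U_{d,k}$.
\item[(c)] Let $d=2$. If $2m<\lambda_{2,k}$, then $\mathcal P_{2,k,m}$ is rationally identifiable. If $2m\ge\lambda_{2,k}$, then $\mathcal P_{2,k,m}=\mathcal U_{2,k}$.
\end{itemize}
\end{theorem}

Let $k_0$ be the least $k\ge3$ with $dm\le\lambda_{d,k}$. No smaller order identifies a general path. This follows by counting parameters and, for order two, from \cite[Theorem 3.4]{AFS}. By part (a), the least order that does is $k_0$, $k_0+1$ or $k_0+2$. Parts (a) and (b) prove both conjectures for polynomial paths at every order $k\ge3$ outside the interval $[k_0-2,\,k_0+1]$. Table \ref{tab} displays the range reached by the proof in small cases.

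\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|r|r|r|r|}\hline
$k$&4&5&6&7&8&9\\\hline
$d=2$, proved and conjectured&3&6&11&20&35&63\\\hline
$d=3$, proved&7&17&37&79&197&541\\
$d=3$, conjectured&10&26&65&169&439&1167\\\hline
$d=4$, proved&13&43&133&406&1226&3686\\
$d=4$, conjectured&22&73&240&825&2865&10145\\\hline
\end{tabular}
\medskip
\caption{Degrees $m$ up to which $\mathcal P_{d,k,m}$ is rationally identifiable. The proved values for $d=3,4$ come from Proposition \ref{prop:marker}.}\label{tab}
\end{table}

\subsection{A Curve of Logarithms}

We need a graph with two competing properties. It should have many linearly independent iterated integrals. It should also satisfy differential equations of low degree, because these will separate the directions $e_2,\ldots,e_d$ from each other.

Fix $w\ge1$. Choose polynomials $q_2,\ldots,q_d$ of degree $w$ whose $(d-1)w$ roots are distinct and non-zero. Let $Z$ be the graph with coordinates
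\begin{equation}\label{eq:Z}
Z_1(t)=t,\qquad Z_a(t)=\int_0^t\frac{\dd s}{q_a(s)}\quad(a=2,\ldots,d).
\end{equation}
Moving the base point gives a graph of the same form. Let $N(b,w)$ be the number of words of length at most $b$ that have no factor $1^wa$ with $a\ne1$. These words are
\begin{equation}\label{eq:words}
1^{i_1}a_1\,1^{i_2}a_2\cdots1^{i_r}a_r\,1^{i}\qquad\text{with}\quad a_\nu\ne1\ \text{ and }\ i_\nu<w .
\end{equation}
This factorization is the one used in Lazard elimination \cite{Reu}.

\begin{lemma}\label{lem:growth}
We have $\dim F_b(Z)\ge N(b,w)$. In particular, if $w\ge b$ then all iterated integrals of $Z$ of length at most $b$ are linearly independent.
\end{lemma}

\begin{proof}
Put $\omega_{a,i}=t^i\,\dd Z_a$ for $0\le i<w$. To the word \eqref{eq:words} we attach the function
\[
t^i\int_0^t\omega_{a_1,i_1}\cdots\omega_{a_r,i_r}.
\]
It lies in $F_b(Z)$ by \eqref{eq:F}. By partial fractions, the $\omega_{a,i}$ are a basis for the span of the forms $\dd t/(t-\rho)$, where $\rho$ runs over the roots of the $q_a$. It remains to recall that the iterated integrals of these forms are linearly independent over $\CC[t]$.

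This follows from the monodromy argument of Chen \cite{Chen77}. Given a relation, let $r$ be the largest length that occurs. Let $\gamma_\nu$ be a loop around the root $\rho_\nu$ alone, and continue the relation analytically along $(\gamma_1-1)\cdots(\gamma_r-1)$. This turns the integral indexed by $\rho_1\cdots\rho_r$ into a non-zero constant, and it kills every other integral of length at most $r$. So the coefficient of that integral vanishes.
\end{proof}

The next step is the core of the proof.

\begin{proposition}\label{prop:marker}
Suppose that $b\ge w+1$ and $N(b,w)\ge j+1$, with $j$ as in \eqref{eq:j}. Then $\mathcal P_{d,k,m}$ is rationally identifiable for $k\ge b+w+1$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Proposition \ref{prop:jets}(a) for $Z$. By Lemma \ref{lem:growth} and (W), we can move the base point so that $F_b(Z)$ maps onto the jets of order $j$ at $0$.

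For any path $Y$ from the origin, consider the one-form $\theta_a=q_a(Y_1)\,\dd Y_a-\dd Y_1$. It vanishes along $Z$. Given a linear form $\gamma$ on $T^b$, relation \eqref{eq:F} provides a linear form $P=P_{\gamma,a}$ on $T^k$ such that, for all $Y$,
\[
\langle P,\sigma^{\le k}(Y)\rangle\,=\,\int_0^1\bigl\langle\gamma,\sigma^{\le b}(Y|_{[0,t]})\bigr\rangle\,\theta_a .
\]
Let $g(t)=\langle\gamma,S(t)\rangle\in F_b(Z)$, where $S$ is the lift of $Z$. We claim that
\begin{equation}\label{eq:key}
\langle P_{\gamma,a},\,\eta_c(t)\rangle\,=\,\delta_{ac}\,q_a(t)\,g(t)\qquad\text{for }2\le a,c\le d .
\end{equation}
To see this, take small real numbers $0\le t\le s$. Let $Y$ be the path $Z|_{[0,s]}$ with the segment $\varepsilon e_c$ inserted at time $t$. Its signature is $S(t)e^{\varepsilon e_c}S(t)^{-1}S(s)$. The insertion does not change the first coordinate, so $\theta_a$ still vanishes before and after the new segment. That segment contributes $\varepsilon\,\delta_{ac}q_a(t)g(t)+O(\varepsilon^2)$. Differentiating at $\varepsilon=0$, we find
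\[
\langle P,\eta_c(t)S(s)\rangle=\delta_{ac}\,q_a(t)g(t).
\]
Both sides are analytic in $(s,t)$, so the identity holds near $(0,0)$. Setting $s=0$ gives \eqref{eq:key}.

Suppose now that
\[
\zeta+\sum_{a=2}^d\sum_{i=1}^j\kappa_{a,i}\,\eta_{a,i}=0\qquad\text{with }\zeta\in\Lambda,\ \kappa_{a,i}\in\CC .
\]
First take $\gamma$ to be the linear form that computes $\int\theta_c$. It has degree $w+1\le b$, and its function $g$ is zero. By \eqref{eq:key}, the form $P_{\gamma,a}$ kills every $\eta_{a',i}$. Its component of degree two is
\[
(q_c(0)e_c^*-e_1^*)\otimes(q_a(0)e_a^*-e_1^*).
\]
For $a\ne c$, it therefore extracts a non-zero multiple of the coefficient of $[e_c,e_a]$ in $\zeta$. Hence $\zeta=0$.

Next fix $a$ and $i$. Since $q_a(0)\ne0$, we can choose $\gamma$ with $q_ag=t^i+O(t^{j+1})$. Applying $P_{\gamma,a}$ and using \eqref{eq:key}, we obtain $\kappa_{a,i}=0$.
\end{proof}

\begin{example}[$d=2$, $w=1$]
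Let $q_2=1+t$, so that $Z=(t,\log(1+t))$. For $g=Z_2$, the linear form above is $P=\sigma_{22}+\sigma_{122}+\sigma_{212}-\sigma_{21}$. We have
\[
\eta_2(t)=e_2+t[e_1,e_2]+\tfrac12t^2[e_1,[e_1,e_2]]+\Bigl(\int_0^tZ_2\Bigr)[e_2,[e_1,e_2]]+\cdots .
\]
Hence $\langle P,\eta_2(t)\rangle=t+\int_0^tZ_2=(1+t)\log(1+t)$, in agreement with \eqref{eq:key}.\hfill$\diamondsuit$
\end{example}

Large values of $w$ give a complementary bound, which is sharp in the plane.

\begin{lemma}\label{lem:span}
For every $n\ge1$ there is a graph whose vectors $\eta_{a,i}$ with $1\le i\le n$ span a space of dimension at least $\min\{n,\,\lambda_{d,k}-d\}$.
\end{lemma}

\begin{proof}
Take $Z$ with $w\ge k$. We have
\[
\eta_a(t)=\sum_I\sigma_I(Z|_{[0,t]})\,\ad_{e_{i_1}}\cdots\ad_{e_{i_r}}e_a ,
\]
and the coefficient functions are linearly independent by Lemma \ref{lem:growth}. So the values of $\dot\eta_2,\ldots,\dot\eta_d$ span $\g'$.

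Let $W_i(t)$ be the span of the derivatives of orders $1,\ldots,i$ of all $\eta_a$ at $t$. Suppose that $W_i(t)$ and $W_{i+1}(t)$ have the same generic dimension. Then $W_i(t)$ is locally constant, so it contains all values of the $\dot\eta_a$ and equals $\g'$. The generic dimensions thus increase strictly until they reach $\dim\g'=\lambda_{d,k}-d$. Moving the base point to a general $t$ finishes the proof.
\end{proof}

\subsection{Counting Words}

It remains to choose $w$. A large $w$ makes $N(b,w)$ close to the number of all words, but it costs $w+1$ orders. The balance is at $d^w\approx k$, and this accounts for the factor $1/k$ in $\lambda_{d,k}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=2$. Then $\Lambda=0$, $j=2m-1$ and $j'=2m-2$. If $2m<\lambda_{2,k}$ then $j\le\lambda_{2,k}-2$. Otherwise $j'\ge\lambda_{2,k}-2$. Lemma \ref{lem:span} and Proposition \ref{prop:jets} give (c). Since $\lambda_{2,k}$ increases strictly with $k$, parts (a) and (b) follow for $d=2$.

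Let $d\ge3$ and abbreviate $D=d^k/k$. Induction on $k$, starting at $k=2$, shows that
\begin{equation}\label{eq:lambda}
\lambda_{d,k}\,\le\,\sum_{i=1}^k\frac{d^i}{i}\,\le\,2D .
\end{equation}

For (a), set $w=\lceil\log_dk\rceil$ and $b=k+1-w$. Then $k\ge3^{w-1}+1\ge2w$, so $b\ge w+1$. Among the words of length $l\le b$, at most $k(d-1)d^{\,l-w-1}$ contain a factor $1^wa$ with $a\ne1$. Put $y=k/d^w$, which lies in $(1/d,1]$. Summing over $l$, we get
\[
(d-1)\,N(b,w)\,\ge\,(d^{b+1}-1)\Bigl(1-\frac{d-1}{d}\,y\Bigr)\,\ge\,\bigl(d^2y-d(d-1)y^2\bigr)D-1 .
\]
The quadratic in $y$ is concave. Its values at $y=1/d$ and $y=1$ are $d-1+1/d$ and $d$. Therefore
\[
(d-1)\,N(b,w)\,\ge\,(d-1+1/d)\,D-1 .
\]
On the other hand, \eqref{eq:j} and \eqref{eq:lambda} give
\[
(d-1)(j+1)\,\le\,dm+2d-4\,\le\,2D+2d-4 .
\]
So $N(b,w)\ge j+1$ holds as soon as $(d-3+1/d)D\ge2d-3$. This is true for all $d\ge3$ because $D\ge d^3/3$. As $b+w+1=k+2$, Proposition \ref{prop:marker} proves (a).

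For (b), note that the number of Lyndon words of length $n\ge5$ is at least
\[
\frac1n\Bigl(d^n-\frac32\,d^{n/2}\Bigr)\,\ge\,\frac9{10}\cdot\frac{d^n}{n}.
\]
We take $n=k+2$ and use $k/(k+2)\ge3/5$ and $d^2\ge4(d-1)$. This yields
\[
dm\,\ge\,\lambda_{d,k+2}\,\ge\,\tfrac{27}{50}\,d^2D\,\ge\,2(d-1)D\,\ge\,(d-1)\lambda_{d,k}.
\]
Hence $j'\ge\lambda_{d,k}-d$, and we conclude by Lemma \ref{lem:span} and Proposition \ref{prop:jets}(b).
\end{proof}

\section{Recovery by Linear Algebra}\label{sec:algo}

Theorem \ref{thm:main} guarantees a rational inverse, but it does not produce one. We now compute inverses for both families, at about twice the order. Our algorithms use field operations and zero tests, and we count these as steps.

\begin{theorem}\label{thm:algo}
Let $d,m\ge2$ and $b=\lceil\log_dm\rceil$. The following can be computed from $\sigma^{\le k}(X)$ in a number of steps that is polynomial in $d$ and $m$:
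\begin{itemize}
\item[(a)] a general piecewise linear path $X$ with $m$ segments, for $k=2b+4$;
\item[(b)] a general polynomial path $X$ of degree $m$, for $k=2b+2\lceil\log_2b\rceil+3$.
\end{itemize}
\end{theorem}

As explained in Section \ref{sec:jets}, the single tensor $\sigma^{(k)}(X)$ then gives $X$ up to scale. No method can work below order $\log_dm$, since $dm\le\lambda_{d,k}\le d^{k+1}$ is necessary.

Both algorithms start from the \emph{Hankel matrix} $H_{a,a'}\in T^a\otimes T^{a'}$. Its entries are the $\sigma_{IJ}(X)$ with $|I|\le a$ and $|J|\le a'$. Such matrices were introduced for noncommutative series by Fliess \cite{Fl}. They take the role that catalecticants have in Sylvester's method for binary forms. For a non-empty word $J$ we have
\begin{equation}\label{eq:hankel}
\sigma_{IJ}(X)\,=\,-\int_0^1\sigma_I(X|_{[0,t]})\;\dd\,\sigma_J(X|_{[t,1]}).
\end{equation}
So the columns of $H_{a,a'}$ lie in the linear span of the lift of $X$. We shall recover this span and intersect it with $V$, just as we intersected the tangent space with $V$ in \eqref{eq:line}.

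\subsection{Piecewise Linear Paths}

Fix $a\ge2$, and write $x\wedge y=x\otimes y-y\otimes x$. Define a linear map $\pi$ on $T^a$ as follows. It kills constants, it is the identity on $V$, and it sends $z\otimes x\otimes y$ to $z\otimes(x\wedge y)$. Its image $U$ has dimension $d+(d^a-d)/2$. For $g\in T^a$ and $v\in V$ we have
\begin{equation}\label{eq:affine}
\pi(g\,e^{sv})=\pi(g)+s\,\pi(gv).
\end{equation}
Thus $\pi$ takes the lift of a piecewise linear path to a piecewise linear path. This effect of antisymmetrization is known from \cite{DLPR}; see also \cite{LP}.

For $0\ne x\in V$, let $B_x\subseteq U$ be the span of the vectors $\pi(x^lv)$ with $l\ge0$ and $v\in V$. It is graded, it contains $V$, and its dimension is $d+(a-1)(d-1)$. We set
\[
m(d,a)\,=\,\dim U-\dim B_x+2\,=\,\frac{d^a-d}{2}-(a-1)(d-1)+2 .
\]
A path with steps $v_1,\ldots,v_m$ has the corners $g_i=e^{v_1}\cdots e^{v_i}$, with $g_0=1$. By \eqref{eq:affine}, both $\pi g_1=v_1$ and $\pi g_2$ lie in $B_{v_1}$.

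\begin{lemma}\label{lem:corners}
If $m\le m(d,a)$ and the steps are general, then $\pi g_3,\ldots,\pi g_m$ are linearly independent modulo $B_{v_1}$.
\end{lemma}

\begin{proof}
Fix $x=v_1\ne0$. For $n\ge1$ and $w_1,\ldots,w_n\in V$, let
\[
P_n(w_1,\ldots,w_n)=B_x+\spn\{\pi(e^xe^{w_1}\cdots e^{w_i}):1\le i\le n\}.
\]
We have $P_1=B_x$. Let $n\ge2$ be the least index for which $P_n$ and $P_{n-1}$ have the same generic dimension. That dimension is $r=\dim B_x+n-2$. We must show that $r=\dim U$.

View $P_n$ and $P_{n-1}$ as rational maps to the Grassmannian of $r$-planes in $U$. Each is regular wherever the span has dimension $r$. For general arguments we have
\[
P_n(w_1,\ldots,w_n)\,=\,P_{n-1}(w_1,\ldots,w_{n-1})\,=\,P_n(0,w_1,\ldots,w_{n-1}).
\]
If $P_n$ depends only on its first $i$ arguments, then the right side depends only on $w_1,\ldots,w_{i-1}$, and hence so does $P_n$. By descending induction, $P_n$ is a constant subspace $P$. It contains $\pi(e^xe^{w_1}\cdots e^{w_n})$ for all $w_1,\ldots,w_n$.

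If $n\ge a$, then the products $e^{w_1}\cdots e^{w_n}$ span $T^a$, and $P=U$. Suppose that $n<a$, and pick $y\in V$ not parallel to $x$. Then $P$ contains $\pi(e^xy^lx)$ for $2\le l\le a-1$. The lowest term of this vector is $y^{l-1}\otimes(y\wedge x)$, which is not in $B_x$. These $a-2$ vectors are therefore independent modulo $B_x$. This forces $n-2\ge a-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}(a)]
We show that order $k=2a$ suffices whenever $m\le m(d,a)$. This covers $a=b+2$, because
\[
m(d,a)=2+(d-1)\sum_{i=1}^{a-1}\Bigl(\frac{d^i}{2}-1\Bigr)\ge d^{a-2}.
\]

Let $\bar\pi$ be the analogue of $\pi$ that antisymmetrizes the first two tensor factors. Put $h_i=e^{v_{i+1}}\cdots e^{v_m}$, with $h_m=1$. By \eqref{eq:hankel} and \eqref{eq:affine},
\[
(\pi\otimes\bar\pi)\,H_{a,a}\,=\,\sum_{i=1}^m\frac{\pi g_{i-1}+\pi g_i}{2}\otimes(\bar\pi h_{i-1}-\bar\pi h_i).
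\]
The vectors $\pi g_1,\ldots,\pi g_m$ are independent, by Lemma \ref{lem:corners} and because $v_1\wedge v_2\ne0$. Reversing the order of the steps and of the tensor factors shows that $\bar\pi h_0,\ldots,\bar\pi h_{m-1}$ are independent as well. The column space of the displayed matrix is therefore $E=\spn\{\pi g_1,\ldots,\pi g_m\}$.

Lemma \ref{lem:corners} gives $E\cap B_{v_1}=\spn\{\pi g_1,\pi g_2\}$. The component of $\pi g_2$ in degree two is $v_1\wedge v_2\ne0$, so $E\cap V=\CC v_1$. This justifies the following procedure.
\begin{enumerate}
\item Compute $E$ and a generator $x$ of $E\cap V$.
\item Compute an element $z\in E\cap B_x$ that is not in $V$. Let $z_1$ and $z_2$ be its components in degrees one and two.
\item Find the multiple $v_1$ of $x$ that satisfies $v_1\wedge z_1=z_2$.
\end{enumerate}
To check step (3), write $z=\alpha\,\pi g_1+\beta\,\pi g_2$ with $\beta\ne0$. Then $z_1=(\alpha+\beta)v_1+\beta v_2$ and $z_2=\beta\,v_1\wedge v_2\ne0$. So the true first step is the unique solution.

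We now replace the signature by $e^{-v_1}\sigma^{\le k}(X)$ and repeat. When one segment is left, it is the component of degree one. There are $m$ rounds of linear algebra, on matrices with $O(d^a)$ rows and columns, and $d^a\le d^3m$ for $a=b+2$.
\end{proof}

\begin{example}[$a=2$, $k=4$]
Here $U=V\oplus\wedge^2V$, and $\pi g_i$ records the position and the L\'evy areas of the path at its $i$th corner. The fourth signature recovers up to $\binom{d-1}{2}+2$ segments. For $d=10$, these are $38$ segments.\hfill$\diamondsuit$
\end{example}

\subsection{Polynomial Paths}

Let $X$ be a polynomial path of degree at most $m$. Let $E_a(X)\subseteq T^a$ be the linear span of its lift, or equivalently of the Taylor coefficients of the lift. Then $\dim E_a=\dim F_a$, and $F_a\subseteq\CC[t]_{\le am}$. We set $s=\lceil\log_2b\rceil+1$ and $a=b+s$. Note that $s\le b$, so $2^s\ge2b\ge a$.

\begin{lemma}\label{lem:poly}
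A general polynomial path of degree $m$ has these three properties:
\begin{itemize}
\item[(i)] the column space of $H_{a,a+1}$ is $E_a$;
\item[(ii)] $E_a\cap V=\CC\,\dot X(0)$;
\item[(iii)] $F_{2m}=\CC[t]_{\le2m^2}$.
\end{itemize}
\end{lemma}

Part (i) is the usual positivity argument for moment matrices. Prei\ss\ \cite[\S4]{Pr} has used signature matrices in a related way, to detect paths on algebraic hypersurfaces.

\begin{proof}
(i) The column space is always contained in $E_a$. It suffices to prove equality for real paths with $\dot X_1>0$, since these are Zariski dense. Let $\gamma$ be a real linear form that kills all columns, and put $f(t)=\langle\gamma,S(t)\rangle$. Applying \eqref{eq:hankel} to the words that start with $1$, we get
\[
\int_0^1f(t)\,\sigma_{J}(X|_{[t,1]})\,\dot X_1(t)\,\dd t=0\qquad\text{for }|J|\le a .
\]
We have $S(t)=S(1)\,\sigma^{\le a}(X|_{[t,1]})^{-1}$, and signatures are inverted by the antipode, which is linear. So $f$ is a linear combination of the functions $\sigma_J(X|_{[t,1]})$. Hence $\int f^2\dot X_1\,\dd t=0$ and $f=0$.

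(ii) We first note that $\dim F_b\ge m+1$ for general $X$. Indeed, take the curve \eqref{eq:Z} with $w\ge b$. Its space $F_b$ has dimension at least $d^b+1\ge m+1$. By (W), we can move the base point so that the first $m+1$ Taylor coefficients of its lift in $T^b$ are independent. These coefficients are unchanged if we replace the curve by its Taylor polynomial of degree $m$.

Let $X$ be general, so that $\dim E_a$ is maximal. If $\dim F_{c+1}>2\dim F_c$ held for all $c=b,\ldots,a-1$, then we would have $\dim F_a>2^s(m+1)\ge am+1$. This is impossible. So there is some $c<a$ for which the derivatives of the functions in $F_{c+1}$ form a space of dimension less than $2\dim F_c$. For each $i\ge2$ we can therefore find $f_i,g_i\in F_{a-1}$ with
\[
f_i\dot X_1+g_i\dot X_i=0\qquad\text{and}\qquad g_i\ne0 .
\]
Move the base point so that all $g_i(0)\ne0$. The path stays in our family, and $\dim E_a$ is unchanged.

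The integral $\int(f_i\,\dd X_1+g_i\,\dd X_i)$ is the value on the lift of a linear form on $T^a$. This form kills $E_a$, and it restricts to $f_i(0)e_1^*+g_i(0)e_i^*$ on $V$. Hence $\dim(E_a+V)\ge\dim E_a+d-1$ at a point where $\dim E_a$ is maximal. By semicontinuity, the same inequality holds for general paths. Finally, $\dot X(0)$ is a Taylor coefficient of the lift, so it lies in $E_a\cap V$.

(iii) The condition is open, so one example suffices. Let $C_n$ be the $n$th Chebyshev polynomial. Up to additive constants, take $X_1=C_m$ and $X_2=C_{m-1}$, and substitute $t=\cos\varphi$. By \eqref{eq:F}, the space $\dd F_{2m}$ contains $C_p(C_{m-1})\,\dd C_n(C_m)$ and $C_n(C_m)\,\dd C_p(C_{m-1})$ whenever $n,p\ge0$ and $n+p\le2m$. By the addition formula for the sine, it then contains
\[
\sin\bigl((nm+p(m-1))\varphi\bigr)\,\dd\varphi\qquad\text{for all integers }n,p\text{ with }|n|+|p|\le2m .
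\]
Write any $l$ with $1\le l\le2m^2$ as $l=hm-p$, where $1\le h\le2m$ and $0\le p<m$. Then $l=(h-p)m+p(m-1)$ and $|h-p|+p\le2m$. Hence $C_l\in F_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}(b)]
We have $k=2a+1$, so Lemma \ref{lem:poly}(i) gives us $E_a$. Put $c=\dot X_1(0)\ne0$ and $N=2m^2+m$. We work with power series in the local coordinate $x=X_1(t)$, modulo $x^N$.

\emph{The graph.} Write $X=\sum y_nx^n$ and $S=\sum S_nx^n$. All $S_n$ lie in $E_a$, and the equation $\dd S=S\,\dd X$ reads
\[
S_n\,=\,y_n+\frac1n\sum_{i=1}^{n-1}i\,S_{n-i}\,y_i .
\]
The first coordinate of $y_n$ is $\delta_{n1}$. By Lemma \ref{lem:poly}(ii), this and the condition $S_n\in E_a$ determine $y_n$ from $y_1,\ldots,y_{n-1}$. So we obtain $X$ modulo $x^N$ by solving linear systems.

\emph{The parameter.} Using \eqref{eq:F}, compute bases of $F_1,F_2,\ldots,F_{2m}$ modulo $x^N$, one after the other. By Lemma \ref{lem:poly}(iii), the space $F_{2m}$ has a unique element of the form $x^{2m^2}(1+O(x))$, namely $(ct)^{2m^2}$. Extracting the root by the binomial series gives $\tau=ct$ modulo $x^{m+1}$. We invert this series and substitute. The result is the polynomial $Y(\tau)=X(\tau/c)$ of degree $m$.

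\emph{The endpoint.} By \eqref{eq:gcd}, the greatest common divisor of the polynomials $Y_i(\tau)-\sigma_i(X)$ is $\tau-c$. This gives $c$, and then $X(t)=Y(ct)$.

The Hankel matrix has $O(d^{a+1})$ rows and columns, and $d^a\le d^{2b}\le d^2m^2$. All series have $O(m^2)$ terms. The number of steps is thus polynomial in $d$ and $m$.
\end{proof}

\begin{remark}
Theorem \ref{thm:algo} concerns exact data, and we make no claim about its numerical conditioning. We do not know whether a polynomial-time algorithm exists at the order $(1+o(1))\log_dm$ provided by Theorem \ref{thm:main}.
\end{remark}

\end{document}
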